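\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\sq}{\mathsf q}
\newcommand{\sfp}{\mathsf p}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A lower Wegner estimate for singular distributions]{A lower Wegner estimate for the lattice Anderson model with single-site distributions of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

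\begin{abstract}
We show that the density of states of the Anderson model on $\Z^d$ is positive almost everywhere on the spectrum whenever the single-site distribution $\mu$ is not carried by a set of Hausdorff dimension zero. No density is required, and $\mu$ may have atoms, gaps and unbounded support. For $d\ge2$ the density of states is locally bounded away from zero precisely on $\supp\mu+{]-2d,2d[}$. For $d=1$ a discrete set of energies has to be removed, and this set can be non-empty.
\end{abstract}

\maketitle

Wegner \cite{W} proposed two bounds for the density of states of the Anderson model, one from above and one from below. The lower bound is needed, for instance, to know that the Poisson process in Minami's theorem \cite{Min} has non-zero intensity. It was proved by Jeske \cite{J} and by Hislop and M\"uller \cite{HM}. The theorem in \cite{HM} assumes that the single-site distribution has a Lebesgue density which is bounded away from zero on an interval $[W_-,W_+]$. It bounds the density of states from below on compact subsets of $]W_--2d,W_++2d[$. Later work carried the bound over to continuum operators \cite{DGHKM,G}; see also \cite[Appendix~B]{LL} for Gaussian disorder on a tree. These results also use a density with a positive lower bound on an interval. On $\Z^d$ this hypothesis allows one to slide all potential values in a large cube simultaneously, and to our knowledge it has not been removed.

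This note removes it, and absolute continuity along with it. We also determine, for $d\ge2$, the exact set of energies near which a lower bound holds. This set includes energies that lie far from the continuous part of the distribution and belong to the spectrum only because of an atom.

Let $\omega=(\omega_x)_{x\in\Z^d}$ be independent real random variables with common distribution $\mu$, joint law $\PP$ and expectation $\EE$. The Anderson model on $\ell^2(\Z^d)$ is
\[
 H^\omega=\cL+\omega,\qquad (\cL\varphi)(x)=\sum_{y\sim x}\varphi(y),
\]
where $y\sim x$ means that $x$ and $y$ are nearest neighbours. We write $H^\omega_\Lambda$ for its compression to $\ell^2(\Lambda)$ and $\chi_B$ for the indicator function of $B$. Along growing cubes, the measures $B\mapsto|\Lambda|^{-1}\EE\tr\chi_B(H_\Lambda)$ converge weakly to a probability measure $\dd N$. Its support is the almost sure spectrum $\Sigma=\supp\mu+[-2d,2d]$, see \cite{PF}. By the \emph{density of states} we mean $n=N'$, which exists almost everywhere and is the density of the absolutely continuous part of $\dd N$. We put
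\[
 U:=\supp\mu+{]-2d,2d[}.
\]

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{dim}
 \mu(Z)<1\quad\text{for every Borel set $Z\subset\R$ of Hausdorff dimension zero.}
\end{equation}
Then there is a set $\mathcal E\subset U$ with the following properties.
\begin{enumerate}
\item[(a)] For every compact $J\subset U\setminus\mathcal E$ there is $c_J>0$ such that
\begin{equation}\label{lower}
 \EE\tr\chi_B(H_\Lambda)\ge c_J\,|B|\,|\Lambda|
\end{equation}
for all sufficiently large cubes $\Lambda$ and all Borel sets $B\subset J$. In particular, $n\ge c_J$ almost everywhere on $J$.
\item[(b)] If $d\ge2$, then $\mathcal E$ is empty.
\item[(c)] If $d=1$, then $\mathcal E$ has no accumulation point in $U$. Moreover, if $E\in\mathcal E$, then every $a\in\supp\mu$ with $|E-a|<2$ is an isolated point of $\supp\mu$ and satisfies $E-a\in2\cos(\pi\Q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
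Condition \eqref{dim} holds as soon as $\mu$ dominates a non-zero H\"older continuous measure. Examples are all distributions with an absolutely continuous component, the Cantor distribution, and any non-trivial mixture of one of these with an arbitrary distribution. By (b) and (c), the lower bound of \cite{HM} is contained in Theorem~\ref{main} in every dimension.
\end{remark}

The set $\Sigma\setminus U=\{E:\dist(E,\supp\mu)=2d\}$ is countable. Also, by spectral averaging, $\dd N$ is absolutely continuous whenever $\mu$ is. This gives the following consequence.

\begin{corollary}
Under \eqref{dim}, one has $n(E)>0$ for almost every $E\in\Sigma$, for all $d\ge1$. For every absolutely continuous $\mu$, the measure $\dd N$ is equivalent to Lebesgue measure on $\Sigma$.
\end{corollary}

The set $U$ cannot be enlarged, and the exceptional energies in one dimension do occur.

\begin{theorem}\label{sharp}
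\begin{enumerate}
\item[(a)] Let $\mu$ be arbitrary and $E\notin U$. Then $n$ has essential infimum zero on every neighbourhood of $E$.
\item[(b)] Let $d=1$ and $\mu=\frac12\delta_0+\frac12\chi_{[7,8]}(v)\,\dd v$. Then $0\in U$, but $\dd N(]0,\varepsilon[)\le Ce^{-c/\varepsilon}$ for some $C,c>0$ and all small $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is an instance of the ``special frequencies'' of binary chains, which are well known in physics \cite{NL}.
\end{remark}

\begin{remark}
For $d=1$, condition \eqref{dim} cannot simply be dropped: for Bernoulli potentials at large coupling, $\dd N$ is purely singular \cite{MM}. We do not decide whether it can be dropped for $d\ge2$. Also, our constant $c_J$ comes from a compactness argument and, unlike the one in \cite{HM}, is not explicit.
\end{remark}

The proof of Theorem~\ref{main} has a local and a global part. In the local part we consider a cube of radius $R$ with an arbitrary boundary condition. Near a generic resonant configuration, the Green function at the centre has a density with at least $cR^d$ derivatives. By a pigeonhole argument, this density vanishes at the resonance to order at most $CR^{d-1}$. Hence it is positive at nearby points. The global part produces such a resonance whatever the potential is outside a larger cube.

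Several ingredients are borrowed. The partition into cubes of fixed size, and the comparison of a volume term with a finite-rank surface term, are from \cite{HM}. Gaussian integrals and uncertainty principles were used to study the regularity of $N$ in one dimension in \cite{CK,SVW}, and expansion in $\mathrm{SL}_2(\R)$ was used for that purpose in \cite{B}. The proof of Lemma~\ref{up} below follows the flattening and mixing scheme of Bourgain and Gamburd \cite{BG}, as developed in \cite{BY,dS,BIS}.

\medskip
We now assume \eqref{dim}. Constants $C,c>0$ may change from line to line, and $e_x$ is the standard basis vector at the site $x$. The sets
\[
 Z_j=\{v\in[-j,j]:\mu(]v-r,v+r[)\le jr^{1/j}\text{ for all }r>0\}
\]
are compact. By the Vitali covering lemma, the complement of their union has dimension zero. Restricting $\mu$ to a set $Z_j$ of positive measure, we obtain a probability measure $\nu$ with compact support $K$, and $\kappa,\alpha>0$, such that
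\begin{equation}\label{holder}
 \kappa\nu\le\mu,\qquad \nu(I)\le C|I|^\alpha\quad\text{for all intervals }I.
\end{equation}
In particular, $K$ has no isolated points. For $\xi\ge1$ let
\[
 (\mathcal F_\xi u)(s)=(\xi/2\pi)^{1/2}\int e^{i\xi st}u(t)\,\dd t,
\]
which is unitary on $L^2(\R)$.

\begin{lemma}\label{up}
After replacing $\nu$ by its normalised restriction to a sufficiently short interval, there is $\tau>0$ with the following property. Let $\theta_1,\theta_2\in C_c^\infty(\R\setminus\{0\};[0,1])$ and
\begin{equation}\label{g}
 g_j(t)=\theta_j(t)\int e^{iv(\xi t^2/2+\zeta_j)}\,\dd\nu(v).
\end{equation}
Then $\|g_1\mathcal F_\xi g_2\|\le C\xi^{-\tau}$, with $C$ independent of $\xi\ge1$ and $\zeta_1,\zeta_2\in\R$.
\end{lemma}

If $\mu$ has an absolutely continuous component, we can take $\nu$ with a bounded density. Plancherel's theorem then gives $\|g_j\|_2\le C\xi^{-1/2}$, and the Hilbert--Schmidt norm gives the lemma with $\tau=1/2$. The general case is proved at the end of the note. From now on $\nu$ and $\tau$ are fixed.

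Let $Q_r=\{x\in\Z^d:|x|_\infty\le r\}$. For a large integer $R$, chosen in \eqref{R} below, put
\[
 Q=Q_R,\qquad \partial Q=Q_R\setminus Q_{R-1},\qquad P=Q_{R-1}\setminus\{0\},\qquad b=|Q\setminus P|.
\]
Thus $b=O(R^{d-1})$. A \emph{dimer} is a pair $\{x,x+(1,0,\dots,0)\}$ with $x_1$ even.

Fix an energy $E_0$. Let $T:\R^{Q\setminus P}\to\R^P$ be the off-diagonal block of $\cL_Q$, and put
\[
 Y(v)=T^*(H_P^v-E_0)^{-1}T
\]
for those $v\in\R^P$ for which the inverse exists. We call $\omega\in K^Q$ \emph{generic} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] The numbers $\omega_x$ are algebraically independent over $\Q(E_0)$. In particular, $Y$ is defined near $\omega_P$.
\item[(G2)] For every neighbourhood $O$ of $\omega_P$ and every $f\in\R^{Q\setminus P}$ there is $C$ such that, for all small $\delta>0$,
\[
 \nu^P\{v\in O:|(Y(v)-Y(\omega_P))f|\le C\delta\}\ge\delta^{2b+1}.
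\]
\end{enumerate}
We call $\omega^0\in K^Q$ \emph{admissible} if there is $\omega^1\in K^Q$, different from $\omega^0$ at every site, such that each $\omega\in\prod_{x\in Q}\{\omega_x^0,\omega_x^1\}$ is generic.

\begin{lemma}\label{generic}
\begin{enumerate}
\item[(a)] Almost every configuration with respect to $\nu^Q$ is admissible.
\item[(b)] There are $c_d,R_d>0$, depending only on $d$, such that the following holds for $R\ge R_d$. Let $\omega$ be generic, and let $\psi\in\R^Q$ satisfy $\psi(0)\neq0$ and $(H_Q^\omega-E_0)\psi=0$ on $Q_{R-1}$. Then at least $c_dR^d$ dimers are contained in $P\cap\supp\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Fubini's theorem it suffices to show that almost every configuration is generic. Condition (G1) holds almost surely because $\nu$ has no atoms.

For (G2), take one of the countably many closed rational boxes $O$ on which $Y$ is defined. Let $\delta=2^{-j}$, and choose a $\delta$-net with $O(\delta^{-b})$ points in the unit ball of $\R^{Q\setminus P}$. For each net point $f$, divide $O$ into $O(\delta^{-b})$ classes, according to the cube of the $\delta$-grid that contains $Y(v)f$. Taken over all net points, the classes of measure less than $\delta^{2b+1}$ have total measure $O(\delta)$. By the Borel--Cantelli lemma, almost every point of $O$ avoids them for all large $j$. Since $Y$ is bounded on $O$, this gives (G2).

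(b) Put $S=\supp\psi$ and $S_r=S\cap Q_r$. For $r\le R-1$ let $B_r$ be the set of sites in $Q_r\setminus S$ that have a neighbour in $S$. Consider the field generated over $\Q(E_0)$ by the numbers $\psi(x)$, $x\in S_{r+1}$. It contains $\omega_x=E_0-(\cL\psi)(x)/\psi(x)$ for $x\in S_r$, so its transcendence degree is at least $|S_r|$. On the other hand, each $y\in B_r$ gives a non-trivial relation $\sum_{x\sim y}\psi(x)=0$ among the generators. We can select $|B_r|/(4d^2)$ or more of these relations with pairwise disjoint sets of generators. Therefore
\[
 |B_r|\le4d^2(|S_{r+1}|-|S_r|).
\]
For $r\le R-2$, every edge leaving $S_r$ ends in $B_{r+1}$ or in $S_{r+1}\setminus S_r$. With the isoperimetric inequality in $\Z^d$, we get
\begin{equation}\label{iso}
 |S_r|^{1-1/d}\le\#\{\text{edges leaving }S_r\}\le8d^3(|S_{r+2}|-|S_r|).
\end{equation}
Since $|S_0|=1$, it follows that $|S_{r+2}|^{1/d}\ge|S_r|^{1/d}+c$, and so $|S_{R-2}|\ge cR^d$. By \eqref{iso}, only $O(R^{d-1})$ edges leave $S_{R-2}$. Hence all but $O(R^{d-1})$ of its sites have their dimer partner in $S_{R-2}$ as well.
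\end{proof}

We fix $R\ge R_d$, independently of $E_0$, so large that
\begin{equation}\label{R}
 \tau c_dR^d\ge4b+3.
\end{equation}

Boundary conditions on $Q$ will be encoded by bordered matrices. Let $\widehat Q$ be the disjoint union of $Q$ and a second copy of $\partial Q$. Let $\mathcal X$ be the space of real symmetric matrices indexed by $\widehat Q$ whose rows and columns in $Q_{R-1}$ vanish. For $X\in\mathcal X$ put
\[
 M(\omega,E,X)=(H_Q^\omega-E)\oplus0+X.
\]
We shall use the following fact about a real symmetric matrix $M$. If some $u\in\ker M$ has $u(y)\ne0$, then
\begin{equation}\label{rankone}
 \ker(M+te_ye_y^*)=\{\varphi\in\ker M:\varphi(y)=0\}\qquad\text{for all }t\ne0.
\end{equation}
To see this, pair the equation $(M+te_ye_y^*)\varphi=0$ with $u$.

\begin{lemma}\label{density}
Let $\omega^*$ be generic, let $X_*\in\mathcal X$, and suppose that $\ker M(\omega^*,E_0,X_*)=\R\psi$ with $\psi(0)=1$. For $v\in\R^P$ put
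\[
 A=M\bigl((v,\omega^*_{Q\setminus P}),E,X\bigr)+e_0e_0^*,\qquad F(v,E,X)=\langle e_0,A^{-1}e_0\rangle.
\]
There are a cutoff $\vartheta\in C_c^\infty(\R^P;[0,1])$ and a neighbourhood $\mathcal O$ of $(E_0,X_*)$ with the following properties. On $\supp\vartheta\times\mathcal O$ the matrix $A$ is invertible and $F\ge1/2$. For $(E,X)\in\mathcal O$, the image of $\vartheta\,\nu^P$ under $F(\cdot,E,X)$ has a density $\varrho(s;E,X)$, which is jointly continuous. Finally, $\varrho(s;E_0,X_*)>0$ for all $s\ne1$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
We estimate the Fourier transform of the image measure and then apply (G2).

\step{1}
At the base point $(\omega_P^*,E_0,X_*)$ the matrix $A$ is invertible by \eqref{rankone}. There $A\psi=e_0$, so $F=1$. For $x\in\widehat Q$ choose $\theta_x\in C_c^\infty(\R;[0,1])$ equal to $1$ near $\psi(x)$, with support away from $0$ if $\psi(x)\neq0$. Put $\Theta(\phi)=\prod_x\theta_x(\phi_x)$.

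Choose $\vartheta$ equal to $1$ near $\omega_P^*$. We take $\supp\vartheta$ and $\mathcal O$ so small that $A$ is uniformly invertible with constant signature, $F\ge1/2$, and $\Theta=1$ on a ball of fixed radius about $A^{-1}e_0$. Stationary phase for a quadratic form \cite[Section~7.7]{Ho} gives, uniformly in the parameters,
\[
 e^{-i\xi F/2}=c_0\,\xi^{|\widehat Q|/2}|\det A|^{1/2}\int e^{i\xi(\langle\phi,A\phi\rangle/2-\phi_0)}\Theta(\phi)\,\dd\phi+O(\xi^{-\infty}),
\]
where $c_0$ is a complex constant. There are no further terms because $\Theta$ is constant near the critical point.

The function $v\mapsto\vartheta(v)|\det A|^{1/2}$ is an integral of characters $e^{i\zeta\cdot v}$ against a function of $\zeta$ with uniformly bounded $L^1$-norm. Let $A_0$ be the matrix $A$ at $v=0$. Integrating in $v$, we obtain
\begin{equation}\label{fourier}
 \Bigl|\int e^{-i\xi F/2}\vartheta\,\dd\nu^P\Bigr|\le C\xi^{|\widehat Q|/2}\sup_\zeta|I(\xi,\zeta)|+O(\xi^{-\infty}),
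\end{equation}
where
\[
 I(\xi,\zeta)=\int e^{i\xi(\langle\phi,A_0\phi\rangle/2-\phi_0)}\prod_{x\in\widehat Q}g_x(\phi_x)\,\dd\phi.
\]
Here $g_x$ is given by \eqref{g} for $x\in P$, and $g_x=\theta_x$ otherwise. In both cases $|g_x|\le1$.

\step{2}
Freeze the $2|\partial Q|$ variables outside $Q_{R-1}$; they range over a fixed compact set. Slice $Q_{R-1}$ into the $2R-1$ layers $\{x_1=j\}$, each with $b'=(2R-1)^{d-1}$ sites. The only terms of the phase that couple different layers are the products $\phi_x\phi_{x+(1,0,\dots,0)}$. So the integral over the remaining variables equals
\[
 (2\pi/\xi)^{b'(R-1)}\,\langle h,\,m_{1-R}\,\mathcal F\,m_{2-R}\,\mathcal F\cdots\mathcal F\,m_{R-1}\,h\rangle.
\]
Here $\mathcal F=\mathcal F_\xi^{\otimes b'}$, the function $h$ is the indicator of a fixed box in $\R^{b'}$, and $m_j$ is multiplication by $\prod_{x_1=j}g_x(\phi_x)$ times a function of modulus one.

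Group the factors as $m_j\mathcal Fm_{j+1}$ with $j$ even. Up to unitary factors, such a group is the tensor product of the operators $g_x\mathcal F_\xi g_y$ over the dimers $\{x,y\}$ in these two layers. All these operators are contractions. By Lemmas~\ref{up} and~\ref{generic}(b), at least $c_dR^d$ of them in total have norm at most $C\xi^{-\tau}$. Moreover,
\[
 |\widehat Q|/2-b'(R-1)=|\partial Q|+b'/2\le2b.
\]
By \eqref{R}, the right-hand side of \eqref{fourier} is therefore $O(\xi^{-2b-3})$, uniformly on $\mathcal O$. Negative frequencies follow by complex conjugation. By Fourier inversion, $\varrho$ exists, is jointly continuous, and is of class $C^{2b+1}$ in $s$.

\step{3}
Now let $(E,X)=(E_0,X_*)$, and let $f_v$ be the restriction of $A^{-1}e_0$ to $Q\setminus P$. Eliminating the sites of $P$ by a Schur complement and using the resolvent identity, we find
\[
 F(v,E_0,X_*)-1=\langle f_v,(Y(v)-Y(\omega_P^*))f_{\omega_P^*}\rangle
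\]
for $v$ near $\omega_P^*$. Hence (G2) gives
\[
 \int_{|s-1|\le C\delta}\varrho(s;E_0,X_*)\,\dd s\ge\delta^{2b+1}
\]
for small $\delta$. If all derivatives of $\varrho$ of order $0,\dots,2b$ vanished at $s=1$, this integral would be $O(\delta^{2b+2})$. So one of them is non-zero. By Taylor's theorem, $\varrho$ has no zero in a punctured neighbourhood of $1$.
\end{proof}

Next we apply this to the boundary conditions induced by a finite set $\Lambda\subset\Z^d$. Call $E$ \emph{regular} for $\omega\in\R^\Lambda$ if it is not an eigenvalue of $H_{\Lambda'}^\omega$ for any $\Lambda'\subset\Lambda$. If $x+Q\subset\Lambda$, define
\[
 D_x(\omega,E)=\liminf_{\eta\downarrow0}\frac1{2\eta}\int\bigl\langle e_x,\chi_{[E-\eta,E+\eta]}(H_\Lambda^{v,\omega})e_x\bigr\rangle\,\dd\nu^{x+Q}(v),
\]
where $H_\Lambda^{v,\omega}$ has potential $v$ on $x+Q$ and $\omega$ elsewhere.

\begin{lemma}\label{local}
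Let $\omega^0$ be admissible and $C_0\ge1$. There is $\gamma\in{]0,1]}$ such that the following holds for every finite $\Lambda\supset Q$. Let $E$ be regular for $\omega^+,\omega^-\in\R^\Lambda$, with $|E-E_0|\le\gamma$ and $|\omega^\pm-\omega^0|\le\gamma$ on $Q$. Suppose that the $Q\times Q$ blocks $G^\pm$ of $(H_\Lambda^{\omega^\pm}-E)^{-1}$ satisfy
\[
 G^+-G^-=t\,\psi\psi^*,\qquad t\ge1/\gamma,\quad\psi(0)=1,\quad\|\psi\|_\infty\le C_0.
\]
Then $\max_\pm D_0(\omega^\pm,E)\ge\gamma$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample with $\gamma=1/j$ for every $j$. We give its data the index $j$ and pass to subsequences freely. In particular, we assume $\psi_j\to\psi$.

\step{1}
By the Schur complement formula,
\[
 (G_j^\pm)^{-1}=H_Q^{\omega_j^\pm}-E_j+B_j^\pm(E_j).
\]
The real symmetric matrix $B_j^\pm(E)$ acts on $\R^{\partial Q}$, is continuous in $E$ near $E_j$, and does not depend on the potential in $Q$. For $B=B_j^\pm(E_j)$, with the convention $\sgn0=1$, put
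\[
 B'=\Bigl(\frac{|B|}{1+|B|}\Bigr)^{1/2},\qquad B''=-\frac{\sgn B}{1+|B|},\qquad X_j^\pm=\begin{pmatrix}0&B'\\B'&B''\end{pmatrix}\in\mathcal X.
\]
The blocks refer to $\partial Q$ and its copy. Since $B=-B'(B'')^{-1}B'$, the matrix $M_j^\pm=M(\omega_j^\pm,E_j,X_j^\pm)$ is invertible, and $G_j^\pm$ is the $Q\times Q$ block of its inverse.

The $X_j^\pm$ are bounded, so we may assume $M_j^\pm\to M^\pm=M(\omega^0,E_0,X^\pm)$. The identity $(B')^2+|B''|=1$ persists in the limit. Hence no non-zero vector in $\ker M^\pm$ vanishes on $Q$.

\step{2}
Let $W^\pm$ be the restriction of $\ker M^\pm$ to $Q$. We claim that $\psi\in W^-\cup W^+$. Let $W_j^\pm$ be the restriction to $Q$ of the spectral subspace of $M_j^\pm$ for the eigenvalues that tend to zero. By Step~1, $W_j^\pm\to W^\pm$. The other eigenvalues stay away from zero, so for $f\in\R^Q$ we have
\[
 \dist(G_j^+f,W_j^+)\le C|f|,\qquad\text{and}\qquad |G_j^-f|\le C|f|\ \text{ if }f\perp W_j^-.
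\]
Suppose $\psi\notin W^-$, and let $f_j$ be the component of $\psi_j$ orthogonal to $W_j^-$. Then $|f_j|$ has a positive limit, and
\[
 t_j|f_j|^2\psi_j=G_j^+f_j-G_j^-f_j
\]
stays within bounded distance of $W_j^+$. Since $t_j\to\infty$, this forces $\psi\in W^+$.

\step{3}
Fix a sign with $\psi\in W^\pm$, drop it from the notation, and write $X_*=\lim X_j$. The kernel of $M(\omega^0,E_0,X_*)$ contains a vector that does not vanish at $0$. If its dimension exceeds one, it also contains some $u\ne0$ with $u(0)=0$. Choose $y\in Q$ with $u(y)\ne0$, and replace $\omega_y^0$ by the value $\omega_y^1$ from the definition of admissibility.

By \eqref{rankone}, this lowers the dimension of the kernel by one. The new kernel still contains a vector that does not vanish at $0$, as one sees by subtracting a multiple of $u$. All its vectors vanish at $y$, so no site is used twice when we repeat the procedure. We arrive at a generic $\omega^*$ to which Lemma~\ref{density} applies.

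\step{4}
Put $w=\omega_0^*$ and $s(t)=(1+w-t)^{-1}$. The point $w$ is not isolated in $K$. By Lemma~\ref{density}, after shrinking $\mathcal O$, there is therefore an interval $I$ close to $w$ with $\nu(I)>0$ such that
\begin{equation}\label{pos}
 s(t)^2\varrho(s(t);E,X)\ge c>0\qquad\text{for }t\in I,\ (E,X)\in\mathcal O.
\end{equation}
For $v\in\R^Q$ put
\[
 X_j(E)=X_j+\bigl(B_j(E)-B_j(E_j)+\diag(v-\omega^*)_{\partial Q}\bigr)\oplus0.
\]
There is a fixed neighbourhood $O'$ of $\omega^*_{\partial Q}$ with the following property: for large $j$ there is an open interval $J_j\ni E_j$ such that $(E,X_j(E))\in\mathcal O$ for $E\in J_j$ and $v_{\partial Q}\in O'$.

Let $v_0\in I$, $v_{\partial Q}\in O'$ and $v_P\in\supp\vartheta$, and write $s=s(v_0)$. The function $f(E)=F(v_P,E,X_j(E))$ on $J_j$ is the diagonal Green function at $0$ of $H_{\Lambda_j}^{v,\omega_j}$ with $v_0$ replaced by $w+1$. In particular, $f'\ge f^2\ge1/4$. Restoring the value $v_0$ changes this Green function to $sf/(s-f)$. So on $J_j$ the spectral measure of $e_0$ consists of an atom of weight $s^2/f'$ at the solution of $f=s$, if there is one. Its integral against $h\in C_c(J_j)$ is
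\[
 \lim_{\eta\downarrow0}\frac{s^2}{2\eta}\int h(E)\,\chi_{[s-\eta,s+\eta]}(f(E))\,\dd E.
\]
Integrate this against $\vartheta\,\nu^P$. Dominated convergence applies because $f'\ge1/4$. It shows that the averaged spectral measure has the density $s^2\varrho(s;E,X_j(E))$ on $J_j$. By \eqref{pos},
\[
 D_0(\omega_j,E_j)\ge c\,\nu(I)\,\nu^{\partial Q}(O')>0
\]
for all large $j$. This contradicts $D_0(\omega_j,E_j)<1/j$.
\end{proof}

The global part starts from a periodic potential. Let $m\ge2R+2$, let $\mathbb L\subset\Z^{d-1}$ be a lattice of full rank, and put
\[
 \Pi=\{x\in\Z^d:x_1\in\{0,1\}+m\Z\}.
\]
An $(m\Z\times\mathbb L)$-periodic function $V:\Z^d\to\supp\mu$ is \emph{adapted to $E_0$} if
\begin{itemize}
\item $E_0$ belongs to the spectrum of $\cL+V$;
\item for each $x\in\Pi$, the restriction of $V(x+\cdot)$ to $Q$ is admissible, and $K$ accumulates at $V(x)$ from both sides.
\end{itemize}
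We define $\mathcal E$ as the set of those $E_0\in U$ for which there is no adapted potential, whatever the choice of $m$ and $\mathbb L$.

\begin{lemma}\label{periodic}
The set $\mathcal E$ satisfies parts \textup{(b)} and \textup{(c)} of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $a\in\supp\mu$ with $|E_0-a|<2d$. Suppose that all non-zero vectors of $\mathbb L$ have maximum norm greater than $2R$. On the slab $-R\le x_1\le R+1$, taken modulo $\mathbb L$, choose the values of $V$ independently with distribution $\nu$. Almost surely the second condition holds, by Lemma~\ref{generic}(a) and because only countably many points of $K$ are isolated from one side. Fix such values, repeat the slab with period $m$, and put $V=a$ elsewhere. It remains to place $E_0$ in the spectrum.

\step{1}
Let $d\ge2$. With $N_1$ the integrated density of states of the one-dimensional operator $\cL$, put
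\[
 h(k)=N_1\Bigl(E_0-a-2\sum_{i=1}^{d-1}\cos k_i\Bigr),\qquad k\in(\R/2\pi\Z)^{d-1}.
\]
This function is continuous and not constant. It is constant on some open set, except when $d=2$ and $E_0=a$; in that case $h(k)=|k|/\pi$ on $[-\pi,\pi]$. So $h$ is not a trigonometric polynomial, and $\hat h(z)\ne0$ for some $z\in\Z^{d-1}$ of Euclidean length greater than $2R\sqrt d$. Take
\[
 \mathbb L=\Z z+t\,(z^\perp\cap\Z^{d-1})
\]
with an integer $t>2R\sqrt d$. This lattice has the property required above.

Let $\bar h(k)$ be the average of $h(k+k')$ over the finitely many $k'$ with $e^{ik'\cdot y}=1$ for all $y\in\mathbb L$. Its Fourier coefficient at $z$ is $\hat h(z)$, so it is not constant. Consider the Floquet matrix of $\cL+a$ at quasi-momentum $(0,k)$. The proportion of its eigenvalues that are at most $E_0$ is $\bar h(k)+O(1/m)$. Replacing $a$ by $V$ changes this proportion by at most $(2R+2)/m$, by the rank inequality. For large $m$ the proportion therefore depends on $k$. Hence some band function of $\cL+V$ takes the value $E_0$.

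\step{2}
Let $d=1$, and write $E_0-a=2\cos k$ with $0<k<\pi$. As a function of $m$, the trace of the transfer matrix over one period has the form $A\cos(mk+\phi)$. Here $|A|\le C/\sin k$, with $C$ depending only on $R$, $K$ and a bound for $|E_0|$. We need $m$ such that the trace lies in $[-2,2]$. Such an $m$ exists if $k/\pi$ is irrational. If $k/\pi$ has reduced denominator $q$, we can achieve $|\cos(mk+\phi)|\le\pi/q$, which suffices when $q\sin k$ is large.

Thus, for bounded $E_0$ and for $E_0-a$ in a compact subset of $]-2,2[$, the construction works outside a finite set of values of $E_0-a$, all of them in $2\cos(\pi\Q)$. Varying $E_0$ with $a$ fixed shows that $\mathcal E$ does not accumulate in $U$. Varying $a$ with $E_0$ fixed gives the rest of (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{periodic} and compactness, it suffices to prove \eqref{lower} on a neighbourhood of an energy $E_0$ that has an adapted potential $V$.

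\step{1}
The equation $(H^\omega-E)\psi=f$ determines $\psi$ on a layer $\{x_1=j\pm1\}$ from its values on the layers $j$ and $j\mp1$. Starting from two adjacent layers of $\Pi$, we obtain a constant $C_0$ with the following property. Let $x\in\Pi$ and $|E-E_0|\le1$. Suppose that $|\omega-V|\le1$ and $|(H^\omega-E)\psi|\le1$ on $x+Q_{2R}$. Then
\begin{equation}\label{cauchy}
 |\psi|\le2^{2R+1}\text{ on }\Pi\cap(x+Q_{2R+1})\quad\Longrightarrow\quad|\psi|\le C_0\text{ on }x+Q.
\end{equation}
Let $\gamma$ be the smallest of the constants given by Lemma~\ref{local} for this $C_0$ and the finitely many configurations $V(x+\cdot)|_Q$, $x\in\Pi$. Choose $\gamma'\in{]0,\gamma/2[}$ such that all the intervals
\[
 I_x^\pm=V(x)\pm[\gamma',\gamma/2],\qquad x\in\Pi,
\]
have positive $\nu$-measure.

Put $V^\pm=V\pm\gamma'\chi_\Pi$, and let $N^\pm$ be the integrated densities of states of $\cL+V^\pm$. A Bloch wave that vanishes on $\Pi$ vanishes identically. Hence all Floquet eigenvalues of $\cL+V+t\chi_\Pi$ increase strictly with $t$. At $t=0$ one of them equals $E_0$. On an open set of quasi-momenta it is therefore below $E_0$ for $V^-$ and above $E_0$ for $V^+$. It follows that $N^-(E_0-0)>N^+(E_0)$, and we can fix $\varepsilon\in{]0,\gamma[}$ with
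\begin{equation}\label{ids}
 N^-(E_0-3\varepsilon)>N^+(E_0+3\varepsilon).
\end{equation}

\step{2}
Let $\Gamma=Q_{2\ell}$ with $\ell$ large, and let $\Lambda\supset\Gamma$ be finite. By Fubini's theorem, almost every $E\in[E_0-\varepsilon,E_0+\varepsilon]$ is almost surely regular. Fix such an $E$. The choice of $\ell$ and all constants below will be independent of $\Lambda$ and $E$.

Enumerate $\Pi\cap Q_\ell$ as $z_1,\dots,z_r$. We define random potentials $\omega^{(0)},\dots,\omega^{(r)}$ on $\Lambda$, making all the following choices independently.
\begin{itemize}
\item At $y\in\Lambda\setminus\Gamma$ they share one value with distribution $\mu$.
\item At $y\in\Gamma\setminus\Pi$ they share one value, drawn from $\mu$ conditioned on $[V(y)-\varepsilon,V(y)+\varepsilon]$.
\item At $y\in\Gamma\cap\Pi$ we draw $v_y^\pm$ from $\nu$ conditioned on $I_y^\pm$. We put $\omega_y^{(j)}=v_y^+$ if $y\in\{z_1,\dots,z_j\}$, and $\omega_y^{(j)}=v_y^-$ otherwise.
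\end{itemize}
The law of each $\omega^{(j)}$ is at most $C_\ell\PP$, for a constant $C_\ell$. In particular, $E$ is almost surely regular for all of them. Write $G^{(j)}$ for the corresponding resolvents at $E$.

On $Q_\ell$ we have $\omega^{(0)}\le V^-+\varepsilon$ and $\omega^{(r)}\ge V^+-\varepsilon$, and outside $Q_\ell$ these two potentials agree. Decoupling $Q_\ell$ is a perturbation of rank $O(\ell^{d-1})$. By \eqref{ids}, the number of eigenvalues below $E$ therefore drops by at least $c\ell^d-C\ell^{d-1}>0$ between $\omega^{(0)}$ and $\omega^{(r)}$, if $\ell$ is large.

At some step $j$ this number drops by exactly one, and $\det(H_\Lambda-E)$ changes sign. With $u=G^{(j-1)}e_{z_j}$ and $\Delta=v_{z_j}^+-v_{z_j}^-\in{]0,\gamma]}$, this means $1+\Delta u(z_j)<0$. Consequently,
\begin{equation}\label{jump}
 |u(z_j)|>\frac1\gamma,\qquad G^{(j)}-G^{(j-1)}=\frac{uu^*}{|u(z_j)|-1/\Delta}.
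\end{equation}

\step{3}
We need a crude upper bound on $u$. Let $G$ be any one of the resolvents $G^{(i)}$, and let $y,z\in\Gamma\cap\Pi$ be distinct. Let $G'$ be the resolvent with the site $z$ removed. Then
\[
 G(y,z)^2=G(z,z)\bigl(G(y,y)-G'(y,y)\bigr).
\]
The reciprocal of each of these three diagonal entries equals the potential at its site minus a quantity independent of that potential. By \eqref{holder}, each of them exceeds $t$ in modulus with probability at most $Ct^{-\alpha}$, where $C$ does not depend on $\ell$.

Take $t=\ell^{(2d+1)/\alpha}$, and sum over the $O(\ell^{2d})$ entries $G^{(i-1)}(y,z_i)$. For large $\ell$ we find that, with probability at least $1/2$,
\begin{equation}\label{crude}
 |u|\le2\ell^{(2d+1)/\alpha}\quad\text{on }\Gamma\cap\Pi.
\end{equation}

\step{4}
On this event, choose $x\in\Gamma\cap\Pi$ maximising $2^{-|x-z_j|_\infty}|u(x)|$. Then $|u(x)|\ge2^{|x-z_j|_\infty}|u(z_j)|$. By \eqref{jump} and \eqref{crude}, $|x-z_j|_\infty=O(\log\ell)$, so $x+Q_{2R+1}\subset\Gamma$ for large $\ell$. We now fix $\ell$.

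By the choice of $x$, the function $\psi=u/u(x)$ satisfies $|\psi(y)|\le2^{|y-x|_\infty}$ on $\Gamma\cap\Pi$. It also solves $(H_\Lambda^{\omega^{(j-1)}}-E)\psi=e_{z_j}/u(x)$. So \eqref{cauchy} gives $|\psi|\le C_0$ on $x+Q$. By \eqref{jump},
\[
 G^{(j)}-G^{(j-1)}=t\,\psi\psi^*\qquad\text{with}\quad t\ge u(x)^2/|u(z_j)|\ge1/\gamma.
\]
Lemma~\ref{local}, translated to $x$, shows that $D_x(\omega^{(i)},E)\ge\gamma$ for $i=j-1$ or $i=j$. This happens with probability at least $1/2$, and each $\omega^{(i)}$ has law at most $C_\ell\PP$. Hence
\begin{equation}\label{cube}
 \sum_{x:\,x+Q\subset\Gamma}\EE D_x(\omega,E)\ge\frac{\gamma}{2(r+1)C_\ell}=:c_1.
\end{equation}

\step{5}
By translation invariance of $\PP$, the bound \eqref{cube} holds for every translate of $\Gamma$ inside $\Lambda$. A cube $\Lambda$ at least as large as $\Gamma$ contains $2^{-d}|\Lambda|/|\Gamma|$ or more disjoint translates of $\Gamma$. Using $\mu\ge\kappa\nu$ and Fatou's lemma, we obtain
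\[
 \liminf_{\eta\downarrow0}\frac1{2\eta}\,\EE\tr\chi_{[E-\eta,E+\eta]}(H_\Lambda)\ge\frac{\kappa^{|Q|}c_1}{2^d|\Gamma|}\,|\Lambda|
\]
for almost every $E\in[E_0-\varepsilon,E_0+\varepsilon]$. Almost everywhere, the left-hand side is the density of the absolutely continuous part of $B\mapsto\EE\tr\chi_B(H_\Lambda)$. This proves \eqref{lower}. For closed $B$ the inequality passes to the weak limit, which gives the bound on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) The claim is clear unless $E$ is an interior point of $\Sigma$. In that case $|\omega_x-E|\ge2d$ almost surely, and both signs of $\omega_x-E$ have positive probability. Split $\Lambda=\Lambda_+\cup\Lambda_-$ according to this sign, and split a real vector as $u=u_++u_-$ accordingly. Then
\[
 \langle u_+-u_-,(H_\Lambda-E)u\rangle\ge\sum_\pm\langle u_\pm,(2d\pm\cL)u_\pm\rangle.
\]
On the spectral subspace of $H_\Lambda$ for $[E-\varepsilon,E+\varepsilon]$, the left-hand side is at most $\varepsilon\|u\|^2$. The min--max principle gives
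\[
 \tr\chi_{[E-\varepsilon,E+\varepsilon]}(H_\Lambda)\le\sum_\pm\tr\chi_{[0,\varepsilon]}(2d\pm\cL_\Lambda+\chi_{\Lambda_\mp}).
\]
Conjugation by $(-1)^{x_1+\dots+x_d}$ changes the sign of $\cL$. So both operators on the right are Bernoulli--Anderson operators whose spectrum starts at $0$. Their Lifshitz tails \cite{S} yield $\dd N(]E-\varepsilon,E+\varepsilon[)=o(\varepsilon)$.

(b) Let $\Lambda$ be an interval. The set $Z=\{x\in\Lambda:\omega_x=0\}$ is a union of maximal strings of consecutive sites. Let $\Xi$ act as $e_1e_1^*+e_me_m^*$ on each string $\{1,\dots,m\}$. For $0\le t\le1$ we have $H_{\Lambda\setminus Z}-t\ge4$. The Schur complement of $H_\Lambda-t$ on $Z$ therefore lies between $\cL_Z-\Xi/2-t$ and $\cL_Z-t$. It follows that
\begin{equation}\label{strings}
 \tr\chi_{]0,\varepsilon]}(H_\Lambda)\le\tr\chi_{]0,\infty[}(\cL_Z)-\tr\chi_{]\varepsilon,\infty[}(\cL_Z-\Xi/2).
\end{equation}

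On a string of length $m$, the operator $\cL$ has $\lfloor m/2\rfloor$ positive eigenvalues. The operator $\cL-\Xi$ has the eigenvalues $2\cos(\pi j/m)$, $1\le j\le m$, and $\lfloor m/2\rfloor$ of them are non-negative. For $0\le t\le1$, a normalised eigenvector $u$ of $\cL-t\Xi$ with eigenvalue in $[0,1]$ satisfies $u(1)^2\ge c/m$, because the powers of the free transfer matrix are uniformly bounded at these energies. Lowering $t$ from $1$ to $1/2$ and using first-order perturbation theory, we see that $\cL-\Xi/2$ has at least $\lfloor m/2\rfloor$ eigenvalues above $c'/m$, for some $c'>0$. So \eqref{strings} is at most the number of sites in strings of length at least $c'/\varepsilon$. The expected proportion of such sites is at most $Ce^{-c/\varepsilon}$.
\end{proof}

It remains to prove Lemma~\ref{up}. Give $\mathsf G=\mathrm{SL}_2(\R)$ a left-invariant Riemannian metric. Write $A^{(\rho)}$ for the $\rho$-neighbourhood of $A$, and $\cC_\delta(A)$ for the least number of $\delta$-balls that cover $A$. The letter $\mathsf S$ always denotes a proper closed connected subgroup, possibly trivial. We quote two results.

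\smallskip\noindent
\emph{Product theorem} \cite[Theorem~1.2]{HS}. There is a neighbourhood $\mathsf U$ of the identity such that for every $\beta>0$ there is $\varepsilon_0>0$ for which the following holds when $\delta$ is small. Let $D\subset\mathsf U$ satisfy
\begin{itemize}
\item $\cC_\delta(D)\le\delta^{-3+\beta}$;
\item $\cC_\rho(D)\ge\delta^{\varepsilon_0}\rho^{-\beta}$ for all $\rho\ge\delta$;
\item $D\not\subset\mathsf S^{(\delta^{\varepsilon_0})}$ for all $\mathsf S$.
\end{itemize}
Then $\cC_\delta(DDD)\ge\delta^{-\varepsilon_0}\cC_\delta(D)$.

\smallskip\noindent
\emph{Balog--Szemer\'edi--Gowers theorem} \cite[Theorem~6.10]{T}. There is $C$ such that the following holds for $L\ge2$ and small $\delta$. Let $A$ lie in the unit ball of $\mathsf G$, and let $\Omega\subset A\times A$ satisfy
\[
 \cC_\delta(\Omega)\ge\cC_\delta(A)^2/L,\qquad\cC_\delta(\{gh:(g,h)\in\Omega\})\le L\,\cC_\delta(A).
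\]
Then there are $g\in\mathsf G$ and a symmetric set $\mathsf H$ such that $\mathsf H\mathsf H$ is covered by $L^C$ left translates of $\mathsf H$, and
\[
 \cC_\delta(\mathsf H)\le L^C\cC_\delta(A),\qquad\cC_\delta(A\cap g\mathsf H)\ge L^{-C}\cC_\delta(A).
\]

\begin{proof}[Proof of Lemma~\ref{up}]
We may assume that $\xi$ is large.

\step{1}
Let $\sq$ and $\sfp$ be the position and momentum operators on $L^2(\R)$, and put $\Theta_j=\theta_j(\cdot/\sqrt\xi)$. After a dilation, we have to bound the norm of $\Theta_1(\sq)W\Theta_2(\sfp)$, where
\[
 W=\iint e^{i(v\zeta_1+v'\zeta_2)}e^{iv\sq^2/2}e^{iv'\sfp^2/2}\,\dd\nu(v)\,\dd\nu(v').
\]
For $v'\in K$ and $|q-q'|\ge C\sqrt\xi$, integration by parts bounds the kernel of $e^{iv'\sfp^2/2}\Theta_2(\sfp)$ by $C_j\sqrt\xi\,(\sqrt\xi|q-q'|)^{-j}$ for every $j$. At the cost of an error $O(\xi^{-1})$, we may therefore multiply on the right by $\Theta_3(\sq)$, where $\theta_3\in C_c^\infty(\R;[0,1])$ equals $1$ on a large interval.

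So it suffices to bound $\|Wu\|$ for $u=\Theta_2(\sfp)\Theta_3(\sq)f$ with $\|f\|=1$. Such a vector has $\|u\|\le1$, has momentum support in $\{|p|\ge c\sqrt\xi\}$, and satisfies
\begin{equation}\label{energy}
 \|\sq^2u\|+\|\sfp^2u\|+\|(\sq\sfp+\sfp\sq)u\|\le C\xi.
\end{equation}

Let $\pi$ be the metaplectic representation of $\mathsf G$, which is defined up to sign \cite[Chapter~4]{F}. Parametrise the upper and lower unipotent subgroups so that $\pi(n_+(v))=\pm e^{iv\sfp^2/2}$ and $\pi(n_-(v))=\pm e^{iv\sq^2/2}$. Let $\sigma$ be the law of
\[
 n_+(-v_4)\,n_-(v_2-v_3)\,n_+(v_1),
\]
where the $v_i$ are independent with distribution $\nu$. Put $\Phi(g)=|\langle u,\pi(g)u\rangle|$. For every integer $k\ge1$, Jensen's inequality gives
\begin{equation}\label{jensen}
 \|Wu\|^{2k}\le\langle u,(W^*W)^ku\rangle\le\int\Phi\,\dd\sigma^{*k}.
\end{equation}

\step{2}
Put $\beta=\min\{\alpha/3,1/20\}$. We claim that
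\begin{equation}\label{nonconc}
 \sigma^{*k}(g\mathsf S^{(\rho)})\le C\rho^\beta\qquad\text{for all }k\ge1,\ g\in\mathsf G,\ \mathsf S\text{ and }\rho>0.
\end{equation}
The case $k=1$ implies the others, and we may take $\rho\le1$. The group $\mathsf S$ is solvable, so it has a common unit eigenvector $z\in\mathbb C^2$. Let $z'$ be a unit vector orthogonal to $gz$. Then $|\langle z',hz\rangle|\le C\rho$ for $h\in g\mathsf S^{(\rho)}\cap\supp\sigma$.

The polynomial $\langle z',n_+(t_1)n_-(t_2)n_+(t_3)z\rangle$ is affine in each variable. It is not zero, since these products fill an open subset of $\mathsf G$. By compactness, its largest coefficient is bounded below uniformly in $z$ and $z'$. Now let $t$ be a bounded random variable whose law satisfies the H\"older bound in \eqref{holder}. Then
\[
 |f_0+tf_1|\ge\rho^{1/3}\max\{|f_0|,|f_1|\}
\]
outside an event of probability $C\rho^{\alpha/3}$, uniformly in $f_0,f_1\in\mathbb C$. Applying this successively to the independent variables $-v_4$, $v_2-v_3$ and $v_1$ proves \eqref{nonconc}.

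\step{3}
Call a measure \emph{$s$-spread} if there is $\varepsilon>0$ such that, for small $\delta$, it gives mass at most $\delta^\varepsilon$ to every Borel set $Z$ with $\cC_\delta(Z)\le\delta^{-s}$. By \eqref{nonconc}, $\sigma$ is $(\beta/2)$-spread. We show that there is $\eta>0$, depending only on $\beta$, with the following property: if a convolution power $\sigma'$ of $\sigma$ is supported in the unit ball and is $s$-spread with $s\le3-2\beta$, then $\sigma'*\sigma'$ is $(s+\eta)$-spread.

Let $\varepsilon\le\eta$ be an exponent for $\sigma'$. Suppose that, for some small $\delta$, there is $Z$ with $\cC_\delta(Z)\le\delta^{-s-\eta}$ and $\sigma'*\sigma'(Z)>\delta^{\varepsilon/2}$. Partition the unit ball into cells of diameter at most $\delta$, such that each $\delta$-ball meets a bounded number of cells. The cells of $\sigma'$-mass greater than $\delta^s$ have total mass at most $\delta^\varepsilon$. If one of $g,h$ is fixed, the condition $gh\in Z$ confines the other to $O(\delta^{-s-\eta})$ cells. So the pairs with $gh\in Z$ that involve a cell of mass less than $\delta^{s+2\eta}$ have total mass $O(\delta^\eta)$.

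Let $A$ be the union of the cells with mass in $[\delta^{s+2\eta},\delta^s]$. The set $\Omega=\{(g,h)\in A\times A:gh\in Z\}$ then has mass at least $\delta^\eta$. Hence
\[
 \cC_\delta(\Omega)\ge c\delta^{\eta-2s},\qquad c\delta^{\eta-s}\le\cC_\delta(A)\le\delta^{-s-2\eta}.
\]
Apply the Balog--Szemer\'edi--Gowers theorem with $L=\delta^{-6\eta}$. Intersecting $A\cap g\mathsf H$ with a suitable ball of small fixed radius, we get a set $A'$ with $\cC_\delta(A')\ge\delta^{-s+C\eta}$. For $g_0\in A'$, the set $D=g_0^{-1}A'$ lies in $\mathsf U\cap\mathsf H\mathsf H$. Therefore
\begin{equation}\label{triple}
 \cC_\delta(DDD)\le\cC_\delta(\mathsf H^6)\le\delta^{-C\eta}\cC_\delta(D).
\end{equation}
Each cell of $A$ has mass at least $\delta^{s+2\eta}$. So \eqref{nonconc} gives
\[
 \cC_\delta(D\cap h\mathsf S^{(\rho)})\le C\delta^{-s-2\eta}\rho^\beta\le\delta^{-C\eta}\rho^\beta\,\cC_\delta(D)
\]
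for all $h$, $\mathsf S$ and $\rho\ge\delta$. The constants in these exponents are absolute. If $\eta$ is small in terms of $\beta$ and $\varepsilon_0$, this inequality gives the second and third hypotheses of the product theorem; for the second, take $\mathsf S$ trivial. The first hypothesis holds when $2\eta\le\beta$. The conclusion of the product theorem then contradicts \eqref{triple}.

After at most $\lceil3/\eta\rceil$ doublings we reach a power $\sigma^{*k}$ that is $(3-2\beta)$-spread. The bound on the number of doublings depends only on $\alpha$. We can therefore make $K$ so short at the outset that all the powers involved are supported in the unit ball. This is the restriction of $\nu$ in the statement. Let $\varepsilon_1$ be an exponent for $\sigma^{*k}$. Neither $k$ nor $\varepsilon_1$ depends on $\theta_1,\theta_2$.

\step{4}
We show that $\Phi$ is small in $L^2$. Let $u'$ be a unit vector, and put $J_j=\{p:j\le p^2<j+1\}$. Majorising $\chi_{[0,1]}$ by an integrable function with compactly supported Fourier transform, we get
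\[
 \int_0^1|\langle u',e^{is\sq^2/2}e^{iv\sfp^2/2}u\rangle|^2\,\dd v\le C\sum_{j\ge0}\|\chi_{J_j}(\sfp)u\|^2\,\|\chi_{J_j}(\sfp)e^{-is\sq^2/2}u'\|^2.
\]
The kernel of the free propagator gives $\|\chi_J(\sfp)e^{is\sq^2/2}\chi_J(\sfp)\|\le|J|\,|s|^{-1/2}$. By the $TT^*$ argument and Schur's test,
\[
 \int_0^1\|\chi_J(\sfp)e^{-is\sq^2/2}u'\|^2\,\dd s\le C|J|.
\]
Only sets with $|J_j|\le C\xi^{-1/2}$ meet the momentum support of $u$. Taking $u'=\pi(g)^*u/\|u\|$, we obtain
\[
 \int_0^1\!\!\int_0^1\Phi\bigl(g\,n_-(s)\,n_+(v)\bigr)^2\,\dd v\,\dd s\le C\xi^{-1/2}\qquad\text{for all }g\in\mathsf G.
\]
Integrate over $g$ in a large ball and use the right invariance of Haar measure. This shows that the integral of $\Phi^2$ over the ball of radius $2$ is at most $C\xi^{-1/2}$.

Put $\delta=\xi^{-2}$, and let $Z$ be the subset of the unit ball on which $\Phi\ge\xi^{-1/8}$. By \eqref{energy}, $\Phi$ is $C\xi$-Lipschitz, so $\Phi\ge\xi^{-1/8}/2$ on $Z^{(\delta)}$. Hence $Z^{(\delta)}$ has Haar measure at most $C\xi^{-1/4}=C\delta^{1/8}$, and
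\[
 \cC_\delta(Z)\le C\delta^{-3+1/8}\le\delta^{-(3-2\beta)}.
\]
By Step~3, $\int\Phi\,\dd\sigma^{*k}\le\xi^{-1/8}+\xi^{-2\varepsilon_1}$. In view of \eqref{jensen}, the lemma holds with $\tau=\min\{1/8,2\varepsilon_1\}/(2k)$.
\end{proof}

\end{document}
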